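\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\begin{center}
{\LARGE\textbf{Approximation by birational diffeomorphisms}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $V$ be a compact uniformly rational real algebraic variety of dimension at least $2$, and let $k$ be a positive
integer. We prove that a diffeomorphism of $V$ is a limit of piecewise-regular $\C^k$ diffeomorphisms with
piecewise-regular inverses if and only if it is isotopic to one of them. If $V$ is covered by affine spaces, the same
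holds for birational $\C^k$ diffeomorphisms. We then show that every closed connected surface has a nonsingular
rational model, all of whose diffeomorphisms are limits of birational $\C^k$ diffeomorphisms. For orientable surfaces
of genus at least $2$ these models are necessarily not affine.
\end{abstract}

\section{Introduction}\label{intro}

The term \textit{real algebraic variety} is used here in the sense of \cite{BCR}, Section 3.2. It denotes a ringed
space with a finite open cover by \textit{affine} real algebraic varieties, that is, by copies of algebraic subsets of
Euclidean spaces with their sheaves of regular functions. Real projective varieties are affine in this sense. We
require the Euclidean topology to be Hausdorff, and topological terms refer to that topology unless they are preceded
by the word Zariski.

Maps into uniformly rational varieties (see Section \ref{ur}) have very good approximation properties once a finite
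order of differentiability is accepted. Bilski and Kucharz \cite{BiKu} proved that every $\C^l$ map from a compact
subset of an affine variety into an affine uniformly rational variety is a limit of $\C^k$ piecewise-regular maps,
for any finite $k\geq l$. Kucharz \cite{Ku2} then showed that approximability by $k$-regulous maps, which are the
rational maps of class $\C^k$ (cf. \cite{FHMM}), depends only on the homotopy class.

When these theorems are applied to a diffeomorphism, they give no control of the inverse. For instance,
$x\mapsto x+\varepsilon/(1+x^2)$ is a regular diffeomorphism of $\R$ for small $\varepsilon>0$, and its inverse is not
rational on any interval. Approximation by maps that are invertible within their own class is a more rigid problem.
Lukacki\u{\i} \cite{Lu1}, \cite{Lu2} treated spheres and tori, using their transitive groups of symmetries. Koll\'ar
and Mangolte proved that the biregular automorphisms of a projective nonsingular rational real surface are dense in its
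diffeomorphism group (\cite{KM}, Theorem 4). They pointed out two limits of this result. First, they left open what
happens for rational varieties of higher dimension other than spheres and tori. Second, orientable surfaces of genus
at least $2$ are excluded: they have no projective rational model by Comessatti's theorem \cite{Com}, and density fails
on all their projective models (\cite{KM}, Proposition 6). We address both points in class $\C^k$.\medskip

\noindent\textbf{Definition.} Let $V$ be a compact nonsingular real algebraic variety and $k$ a positive integer. A
$\C^k$ diffeomorphism $h:V\to V$ is called \textit{piecewise-biregular} if both $h$ and $h^{-1}$ are piecewise-regular
(see Section \ref{pr}). It is called \textit{birational} if it restricts to a biregular isomorphism between two dense
Zariski open subsets of $V$.\medskip

Each of these two classes is a subgroup of the group $\Diff^k(V)$ of all $\C^k$ diffeomorphisms of $V$, which we equip
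with the $\C^k$ topology. Two elements of $\Diff^k(V)$ are \textit{isotopic} if they lie in the same path component.
Our first result is the counterpart for diffeomorphisms of the theorems of \cite{BiKu} and \cite{Ku2}.

\begin{theorem}\label{main}
Let $V$ be a compact uniformly rational real algebraic variety of dimension $n\geq 2$, let $1\leq l\leq k$ be
integers, and let $f\in\Diff^l(V)$.
\begin{itemize}
\item[(a)] The map $f$ is a $\C^l$ limit of piecewise-biregular $\C^k$ diffeomorphisms if and only if it is isotopic
to such a diffeomorphism.
\item[(b)] Assume that $V$ is covered by Zariski open sets biregularly isomorphic to $\R^n$. Then $f$ is a $\C^l$
limit of birational $\C^k$ diffeomorphisms if and only if it is isotopic to such a diffeomorphism.
\end{itemize}
In particular, these approximations exist whenever $f$ is isotopic to the identity.
\end{theorem}

The assumption $n\geq2$ is needed, since a piecewise-biregular $\C^2$ diffeomorphism of $\mathbf{P}^1(\R)$ is a
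projective transformation. For surfaces we also realize all isotopy classes, with no restriction on the topology.

\begin{theorem}\label{surf}
Every closed connected smooth surface is diffeomorphic to a real algebraic variety $V$ with the following properties:
\begin{itemize}
\item[(a)] $V$ is covered by Zariski open sets biregularly isomorphic to $\R^2$;
\item[(b)] for all integers $1\leq l\leq k$, every $\C^l$ diffeomorphism of $V$ is a $\C^l$ limit of birational $\C^k$
diffeomorphisms.
\end{itemize}
\end{theorem}

Thus, for every closed connected surface and every $k$, some subgroup of the real plane Cremona group acts on the
surface as a dense group of $\C^k$ diffeomorphisms. The new case is that of orientable surfaces of genus at least $2$,
where $V$ cannot be affine by Comessatti's theorem. Part (a) shows that this classical obstruction to Nash's
conjecture \cite{Na} on rational models disappears among varieties that are only locally affine.

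Some questions remain open. In dimension at least $3$ we do not determine which isotopy classes occur in Theorem
\ref{main}. We do not know whether part (b) of that theorem holds for all uniformly rational varieties, and our
method says nothing about $k=\infty$.

The proofs use several known ideas. Shears and their Lie brackets come from the theory of Anders\'en and Lempert
\cite{AL}; see \cite{KW}, \cite{DHKW} for its use in the holomorphic approximation of real diffeomorphisms. Compactly
supported commutators of maps with noncompact supports appear in Milnor's construction \cite{Mi}. Twisting maps are
taken from \cite{HM} and \cite{KM}, and vanishing to high order is used to gain differentiability as in \cite{BiKu}.
The main point here is that a commutator of two regular shears can be made flat at infinity in every direction,
although neither shear is.

Section \ref{prel} contains definitions and two general lemmas. Theorem \ref{main} is proved in Section \ref{pf}, and
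Theorem \ref{surf} in Section \ref{sf}.

\section{Preliminaries}\label{prel}

\subsection{Uniformly rational varieties}\label{ur}

A real algebraic variety of dimension $n$ is \textit{uniformly rational} if it is covered by Zariski open sets
biregularly isomorphic to Zariski open subsets of $\R^n$. Such a variety is nonsingular. The class is closed under
products and under blowing up nonsingular subvarieties (see \cite{BoBo}, \cite{Gro}, and \cite{BiKu}, Section 2.1).

The stronger hypothesis of Theorem \ref{main}(b) is satisfied by spheres, by real, complex and quaternionic
Grassmannians, and by projective nonsingular rational surfaces (\cite{Man}, Corollary 12). It is preserved by products
and by blowing up points.

\subsection{Piecewise-regular maps}\label{pr}

A continuous map $f:V\to V'$ between real algebraic varieties is \textit{piecewise-regular} if $V$ is a finite union of
semialgebraic sets, on each of which $f$ is the restriction of a regular map defined on a Zariski locally closed
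subvariety of $V$. For affine varieties this agrees with the definition used in \cite{BiKu}, by the criterion in terms
of arcs given in \cite{Ku1}, Theorem 2.9. A composite of piecewise-regular maps is piecewise-regular, as one sees by
intersecting the pieces of the first map with the preimages of the pieces of the second.

\subsection{Closed groups of diffeomorphisms}

Let $V$ be a compact smooth manifold; smooth always means $\C^\infty$. For $k\geq1$, the space $\Diff^k(V)$ is a locally
path connected topological group in which smooth diffeomorphisms are dense (cf. \cite{Hi}, Chapter 2). The next lemma
is standard.

\begin{lemma}\label{flow}
Let $H$ be a closed subgroup of $\Diff^k(V)$, and let $\mathfrak h$ be the set of smooth vector fields on $V$ whose
flows lie in $H$.
\begin{itemize}
\item[(1)] If $c_t\in H$, $0\leq t<\varepsilon$, is a smooth family of smooth diffeomorphisms with $c_0=\id$, then
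$\partial_tc_t|_{t=0}\in\mathfrak h$.
\item[(2)] The set $\mathfrak h$ is a vector space, closed in the $\C^\infty$ topology.
\item[(3)] If $\mathfrak h$ contains every smooth vector field, then $H$ contains every smooth diffeomorphism that is
smoothly isotopic to the identity.
\end{itemize}
\end{lemma}
\proof For $t\geq0$, the iterates $(c_{t/m})^m$ converge to the time $t$ map of the field $\partial_tc_t|_{t=0}$. This
is the convergence of Euler's method. Applying it to the induced maps on $k$-jets gives convergence in the $\C^k$
topology, which proves (1). The set $\mathfrak h$ is closed because flows depend continuously on fields. It is stable
under scalar multiples, and it is stable under sums by (1) applied to a product of two flows. Finally, the flow of a
time dependent field is a $\C^k$ limit of the products of flows obtained by freezing the field on short time intervals.
This gives (3).\qed

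\subsection{Extension by the identity}\label{ext}

Let $V$ be a compact nonsingular real algebraic variety and $k$ a positive integer. Using semialgebraic bump functions
in finitely many charts, fix a semialgebraic embedding $e$ of $V$ in a Euclidean space, and finitely many semialgebraic
vector fields $D_i$ spanning every tangent space, all of class $\C^{k+1}$. We write $D^\alpha$ for a composite of
$|\alpha|$ of the operators $D_i$.

Let $\Omega\subset V$ be an open semialgebraic set and $d:\Omega\to[0,\infty)$ a continuous semialgebraic function. Put
$Z=d^{-1}(0)$ and $U=\Omega\setminus Z$. We call a function $\varphi$ on $U$ \textit{moderate} if, for some integer $A$,
the product $d^A\varphi$ tends to $0$ at each point of $Z$. By \cite{BCR}, Proposition 2.6.4, every continuous
semialgebraic function on $U$ is moderate.

\begin{lemma}\label{flat}
Let $O$ be an open semialgebraic neighborhood of $U\times\{0\}$ in $U\times\R^m$, and let $\Psi:O\to V$ be a
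semialgebraic $\C^{k+1}$ map with $\Psi(p,0)=p$. There is an integer $N$ such that, given $C>0$, each point of $Z$ has
arbitrarily small open neighborhoods $\Omega'\subset\Omega$ with the following property. If $w:\Omega'\cap U\to\R^m$ is
a $\C^k$ map with
$$|D^\alpha w|\leq Cd^N\quad\mbox{for }|\alpha|\leq k,$$
then $h(p)=\Psi(p,w(p))$ is defined on $\Omega'\cap U$ and
\begin{equation}\label{est}
|D^\alpha(e\circ h-e)|\leq d\quad\mbox{for }|\alpha|\leq k.
\end{equation}
The extension of $h$ by the identity on $\Omega'\cap Z$ is of class $\C^k$, and its differential at the points of
$\Omega'\cap Z$ is the identity.
\end{lemma}
\proof Choose a continuous semialgebraic function $r>0$ on $U$ such that $(p,w)\in O$ whenever $|w|\leq r(p)$. As $1/r$
is moderate, we have $Cd^N\leq r$ near $Z$ for all large $N$. Then $h$ is defined near $Z$.

Set $E(p,w)=e(\Psi(p,w))-e(p)$. Let $M(p)$ be the maximum, over $|w|\leq r(p)$, of the norms of all derivatives of $E$
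of order at most $k+1$ with respect to the $D_i$ and the coordinates of $w$. The function $M$ is continuous and
semialgebraic, hence moderate. By the chain rule, $D^\alpha(e\circ h-e)$ is the sum of $(D^\alpha E)(p,w(p))$ and of
finitely many products of a derivative of $E$ with at least one derivative of $w$. Since $(D^\alpha E)(p,0)=0$, the first
term is bounded by a constant times $M|w|$. Hence, where $Cd^N\leq1$, the whole sum is bounded by a constant times
$CMd^N$. This gives (\ref{est}) near $Z$ when $N$ is large, and $N$ does not depend on $C$.

In local coordinates, the map $e\circ h-e$ vanishes on $Z$, and its derivatives of order at most $k$ tend to $0$ at $Z$.
Such a map is of class $\C^k$, with vanishing derivatives on $Z$. This is Hestenes' lemma; it follows by induction from
the mean value theorem, applied on a segment after its last point in $Z$.\qed

\section{Proof of Theorem \ref{main}}\label{pf}

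We write the points of $\R^n$ as $p=(x,y,z)\in\R\times\R\times\R^{n-2}$, and we put
$\langle v\rangle=(1+|v|^2)^{1/2}$ for any vector $v$. For a $\C^{k+1}$ function $\varphi$ on $\R^{n-1}$, let
$$\|\varphi\|_N=\max_{|\alpha|\leq k+1}\ \sup_{v}\ \langle v\rangle^N|\partial^\alpha\varphi(v)|.$$
Three such functions $a_0,a_1,b$ with $|a_1|\leq 1/2$ define diffeomorphisms of $\R^n$ by
\begin{align*}
A(x,y,z)&=(x+a_0(y,z)+x\,a_1(y,z),\ y,\ z),\\
B(x,y,z)&=(x,\ y+b(x,z),\ z).
\end{align*}
Their inverses replace $x$ by $(x-a_0)/(1+a_1)$ and $y$ by $y-b$, respectively. We denote their commutator by
$$K(a_0,a_1,b)=ABA^{-1}B^{-1}.$$
The theorem rests on the following estimate.

\begin{lemma}\label{comm}
For every $N\geq 2k+1$ there is a constant $C$ such that, whenever $\|a_0\|_N$, $\|a_1\|_N$, $\|b\|_N$ are at most $1/2$,
the map $K=K(a_0,a_1,b)$ satisfies
$$|\partial^\alpha(K-\id)(p)|\leq C\langle p\rangle^{2k+1-N}\quad\mbox{for }p\in\R^n,\ |\alpha|\leq k.$$
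If in addition $a_0,a_1,b$ vanish outside $[-1,1]^{n-1}$, then $K$ is the identity outside $[-5,5]^n$.
\end{lemma}
\proof Below, $c$ and $C$ denote positive constants depending only on $n,k,N$. Put $a(p)=a_0(y,z)+xa_1(y,z)$. The
difference $AB-BA$ of the two composite maps has only two nonzero components, namely
\begin{equation}\label{diff}
\begin{split}
a(x,y+b(x,z),z)-a(p)&=b(x,z)\int_0^1(\partial_ya)(x,y+sb(x,z),z)\,ds,\\
b(x,z)-b(x+a(p),z)&=-a(p)\int_0^1(\partial_xb)(x+sa(p),z)\,ds.
\end{split}
\end{equation}
We have $|b|\leq1/2$ and $|a|\leq(1+|x|)/2$. So, for $0\leq s\leq1$,
$$\langle(y+sb,z)\rangle\geq c\langle(y,z)\rangle,\qquad\langle(x+sa,z)\rangle\geq c\langle(x,z)\rangle.$$
The derivatives of $a$ of order at most $k+1$ are bounded by $C\langle x\rangle\langle(y,z)\rangle^{-N}$, and those of $b$
by $\langle(x,z)\rangle^{-N}$. Each right-hand side of (\ref{diff}) has one factor coming from $a$ and one coming from
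$b$. Each application of the chain rule costs at most a further factor $C\langle x\rangle$. Therefore, for
$|\alpha|\leq k$,
$$|\partial^\alpha(AB-BA)(p)|\leq C\langle x\rangle^{k+1}\langle(x,z)\rangle^{-N}\langle(y,z)\rangle^{-N}
\leq C\langle p\rangle^{k+1-N}.$$

Let $J=A^{-1}B^{-1}$. The formulas for the inverses show that $\langle J(p)\rangle\geq c\langle p\rangle$ and that the
derivatives of $J$ of order at most $k$ are bounded by $C\langle p\rangle$. The first assertion now follows from the
identity $K-\id=(AB-BA)\circ J$.

Under the additional hypothesis, (\ref{diff}) shows that $AB=BA$ outside the box
$[-3,3]\times[-3/2,3/2]\times[-1,1]^{n-2}$. The image of this box under $J^{-1}=BA$ lies in $[-5,5]^n$.\qed

\noindent\textbf{Proof of Theorem \ref{main}.} Let $G$ be the group of piecewise-biregular $\C^k$ diffeomorphisms in
case (a), and the group of birational $\C^k$ diffeomorphisms in case (b). Let $H$ be the closure of $G$ in $\Diff^k(V)$,
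and define $\mathfrak h$ as in Lemma \ref{flow}. We first show that $\mathfrak h$ contains all smooth vector fields.

Fix a point of $V$ and identify a Zariski open neighborhood $U$ of it with a Zariski open subset of $\R^n$. After an
affine change of coordinates, the point is the origin and $[-5,5]^n\subset U$. In case (b) we take $U=\R^n$. Put
$I=(-1,1)$.

\begin{claim}\label{inH}
There is an integer $N\geq 2k+1$ with the following property. If $a_0,a_1,b$ are smooth functions with compact support in
$I^{n-1}$, whose norms $\|\cdot\|_N$ are less than $1/2$, then $K=K(a_0,a_1,b)$, extended by the identity from
$[-5,5]^n$ to $V$, belongs to $H$.
\end{claim}
\proof Let $\varphi$ stand for any one of $a_0,a_1,b$.

\textit{Case} (a). Take $N=2k+1$ and $\chi(v)=\prod_i\max(0,1-v_i^2)^{k+2}$. The quotient $\varphi/\chi$ is smooth with
compact support in $I^{n-1}$. By the Weierstrass theorem it is a $\C^{k+1}$ limit of polynomials $P_j$ on $[-1,1]^{n-1}$.
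The functions $\varphi_j=\chi P_j$ are piecewise-regular, vanish outside this cube, and satisfy
$\|\varphi_j-\varphi\|_N\to0$.

For large $j$, the corresponding maps $A_j$, $B_j$ and their inverses are piecewise-regular and of class $\C^{k+1}$. By
Lemma \ref{comm}, their commutator $K_j$ is the identity outside $[-5,5]^n$. So $K_j$ extends to an element of $G$, and
$K_j\to K$ in $\Diff^k(V)$.

\textit{Case} (b). Let $N$ be a large even integer, and let $\theta:\R^{n-1}\to\mathbf S^{n-1}$ be the inverse
stereographic projection. The function $\langle v\rangle^N\varphi(v)$ has compact support, so it equals $\psi\circ\theta$
for a smooth function $\psi$ on the sphere. Choose polynomials $P_j$ converging to $\psi$ in $\C^{k+1}(\mathbf S^{n-1})$,
and set
$$\varphi_j(v)=\langle v\rangle^{-N}P_j(\theta(v)).$$
These functions are regular on $\R^{n-1}$. Each derivative of $\theta$ is bounded, and each derivative of
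$\langle v\rangle^{-N}$ is $O(\langle v\rangle^{-N})$. Hence $\|\varphi_j-\varphi\|_N\to0$. For large $j$, the corresponding
commutator $K_j$ is a biregular automorphism of $U=\R^n$ to which Lemma \ref{comm} applies. Moreover, $K_j\to K$ in the
$\C^k$ sense on compact subsets of $U$.

We use Section \ref{ext} with $\Omega=V$, with $d(p)=\langle p\rangle^{-1}$ on $U$ and $d=0$ on $Z=V\setminus U$, and with
$\Psi(p,w)=p+w$. Put $w_j=K_j-\id$. Each $D^\alpha w_j$ is a linear combination of partial derivatives of $w_j$ whose
coefficients are fixed moderate functions. Thus, if $N$ is large enough (depending only on $V$, $U$ and $k$), the maps
$w_j$ satisfy the hypothesis of Lemma \ref{flat} with a constant independent of $j$.

Consequently, the extension of $K_j$ by the identity is a $\C^k$ bijection of $V$ with everywhere invertible differential.
It is therefore an element of $G$. The estimate (\ref{est}) holds for $K_j$ on a neighborhood of $Z$ independent of $j$,
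and $K$ is the identity near $Z$. Together with the convergence on compact subsets of $U$, this gives $K_j\to K$ in
$\Diff^k(V)$.\qed

Now let $a=a(y,z)$ and $b=b(x,z)$ be arbitrary smooth functions with compact support in $I^{n-1}$, and let
$\nu\in\{0,1\}$. Denote by $A_s$ and $B_t$ the flows on $\R^n$ of the fields $X=x^\nu a\,\partial_x$ and
$Y=b\,\partial_y$. They have the form considered above, with $(a_0,a_1)=(sa,0)$ if $\nu=0$ and
$(a_0,a_1)=(0,e^{sa}-1)$ if $\nu=1$. By Claim \ref{inH}, the commutator $A_sB_tA_s^{-1}B_t^{-1}$ defines an element of $H$
for small $s$ and $t$.

Differentiating at $t=0$ and using Lemma \ref{flow}(1), we get $(A_s)_*Y-Y\in\mathfrak h$. Here fields supported in
$[-5,5]^n$ are extended to $V$ by zero. Dividing by $s$ and letting $s\to0$, we find that $\mathfrak h$ contains
$$[x^\nu a\,\partial_x,\ b\,\partial_y]=x^\nu a\,(\partial_xb)\,\partial_y-x^\nu b\,(\partial_ya)\,\partial_x.$$
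The same is true with $xb$ in place of $b$. Hence $\mathfrak h$ contains
$$[a\,\partial_x,\ xb\,\partial_y]-[xa\,\partial_x,\ b\,\partial_y]=a(y,z)\,b(x,z)\,\partial_y.$$

Every smooth function $\varphi$ with compact support in $I^n$ is a $\C^\infty$ limit of sums of products $a(y,z)b(x,z)$.
To see this, approximate $\varphi$ by polynomials and multiply by a product of cutoff functions of one variable. Thus
$\varphi\,\partial_y\in\mathfrak h$. Permuting the coordinates, we see that $\mathfrak h$ contains every smooth field with
compact support in $I^n$. A partition of unity now shows that $\mathfrak h$ contains every smooth field on $V$.

By Lemma \ref{flow}(3), $H$ contains all smooth diffeomorphisms that are sufficiently $\C^1$ close to the identity. So the
closure of $G$ in $\Diff^l(V)$ is a subgroup containing a neighborhood of the identity. It is therefore a union of path
components of $\Diff^l(V)$. These components are open, so the closure consists exactly of the components that meet
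$G$.\qed

\section{Orientable surfaces of higher genus}\label{sf}

The sphere, the torus and all closed connected nonorientable surfaces have projective nonsingular rational models. For
them, Theorem \ref{surf} follows from \cite{KM}, Theorem 4, and \cite{Man}, Corollary 12. In this section we treat the
orientable surface of genus $g\geq2$.

\subsection{The model}

On $\R^2$, with coordinates $p=(x,y)$ and origin $o$, put
$$\Lambda(p)=\prod_{j=1}^g(x^2-j^2y^2),\qquad q(p)=x^2+y^2,\qquad\Phi(p)=\frac{q(p)^{g-1}}{\Lambda(p)}\,p.$$
From now on the index $j$ runs over $\{\pm1,\ldots,\pm g\}$. Let $Y$ be the blow-up of $\mathbf P^2(\R)$ at the $2g$ points
at infinity of the lines $x=jy$. Denote by $\ell_j\subset Y$ the strict transforms of these lines, and by $L\subset Y$ the
strict transform of the line at infinity. Put $Y'=Y\setminus\bigcup_j\ell_j$.

\begin{claim}\label{contr}
The map $\Phi$ extends to a biregular isomorphism of $Y'$ onto the blow-up of $\R^2$ at the origin, carrying $L$ onto the
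exceptional curve.
\end{claim}
\proof Both surfaces are fibered in affine lines over the projective line of directions through $o$, and $\Phi$ preserves
directions. We check the claim over a Zariski open cover of that projective line.

Let $\lambda=x-y$. Over the set of directions with $\Lambda\neq0$, the function $1/\lambda$ is a fiber coordinate on $Y'$,
and $\lambda$ is a fiber coordinate on the blow-up. We have
$$\lambda\circ\Phi=\frac1\lambda\cdot\frac{\lambda^2q^{g-1}}{\Lambda}.$$
Near the direction $x=jy$, a fiber coordinate on $Y'$ is $1/(x-jy)$, and one on the blow-up is $y$. We have
$$y\circ\Phi=\frac1{x-jy}\cdot\frac{y(x-jy)q^{g-1}}{\Lambda}.$$
In both formulas the second factor is a regular function of the direction without zeros on the set in question, and the
first factor is an equation of $L$.\qed

Define $V_g$ by gluing $Y\setminus L$ to a new copy $U_\infty$ of $\R^2$ along the isomorphism
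$\Phi:Y'\setminus L\to U_\infty\setminus\{0\}$. Let $\omega$ denote the origin of $U_\infty$.

\begin{proposition}\label{model}
The space $V_g$ is a real algebraic variety covered by Zariski open copies of $\R^2$. It is diffeomorphic to the closed
orientable surface of genus $g$.
\end{proposition}
\proof By Claim \ref{contr}, $V_g$ is topologically the quotient $Y/L$. Hence it is compact, connected and Hausdorff. The
set $Y\setminus L$ is covered by the original plane $U_0$ and by $2g$ charts $U_j\cong\R^2$ of the blow-up, with
coordinates
$$(s,t)=(x-jy,\ 1/y).$$
Here $U_j\cap U_0=\{y\neq0\}=\{t\neq0\}$, and two different sets $U_j$ meet only inside $U_0$. The Jacobian of $(s,t)$ with
respect to $(x,y)$ is $-1/y^2$, which has constant sign. So $V_g\setminus\{\omega\}$ is orientable, and hence so is $V_g$.
The Euler characteristic of $Y$ is $1-2g$, and collapsing the circle $L$ raises it to $2-2g$.\qed

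The linear maps $\iota(x,y)=(-x,-y)$ and $\rho(x,y)=(x,-y)$ preserve $\Lambda$ and $q$. They therefore extend to biregular
automorphisms of $V_g$. The map $\rho$ reverses the orientation. The map $\iota$ equals $-\id$ in each of our $2g+2$ charts,
so its fixed points are the origins of these charts. By the Riemann--Hurwitz formula, the quotient map
$\pi:V_g\to V_g/\iota$ is a double cover of a sphere with $2g+2$ branch points.

\subsection{Birational Dehn twists}

Let $W$ be a nonempty Zariski open subset of $V_g$, biregularly identified with a surface
$$\{(\beta,u,\xi)\in\R^3:\ u^2-\delta(\beta)\xi^2=\gamma(\beta)\},$$
where $\delta,\gamma$ are polynomials. Assume that there is a set $F\subset V_g\setminus W$, with at most one point, such
that $|\beta|$ tends to $\infty$ at every point of $V_g\setminus(W\cup F)$. Where $\delta s^2<1$, put
$$R_s(\beta,u,\xi)=\Big(\beta,\ \frac{(1+\delta s^2)u+2\delta s\xi}{1-\delta s^2},\
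\frac{2su+(1+\delta s^2)\xi}{1-\delta s^2}\Big).$$
This map preserves $u^2-\delta\xi^2$, and its inverse is $R_{-s}$. A fiber of $\beta$ with $\delta<0<\gamma$ is an ellipse,
on which $R_s$ acts as the rotation through the angle $2\arctan(s\sqrt{-\delta})$.

Fix $\beta_0$ with $\delta(\beta_0)<0<\gamma(\beta_0)$. Let $P$ be a polynomial, and let $Q=(\beta-\beta_0)^m$ with $m$ odd.
Suppose that $Q^2-\delta P^2>0$ on $\R$; in particular $P(\beta_0)\neq0$. Put $\sigma=P/Q$. After clearing denominators,
$R_{\sigma(\beta)}$ becomes a biregular automorphism of $W$. Let $T_\sigma:V_g\to V_g$ be its extension by the identity.

\begin{lemma}\label{twist}
Let $k$ be a positive integer. If $m-\deg P$ is large enough, depending on $W$ and $k$, then $T_\sigma$ is a homeomorphism
of $V_g$ and a $\C^k$ diffeomorphism of $V_g\setminus F$. It is isotopic, through homeomorphisms, to a left or right Dehn
twist about the ellipse $\{\beta=\beta_0\}$.
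\end{lemma}
\proof We use Section \ref{ext} with $\Omega=V_g\setminus F$, with $d=\langle\beta\rangle^{-1}$ on $W$ and $d=0$ on
$\Omega\setminus W$, and with $\Psi(p,s)=R_s(p)$. As $|\beta|\to\infty$, the function $\sigma$ and its derivatives are
$O(d^{\,m-\deg P})$. The derivatives $D^\alpha\beta$ are moderate. So Lemma \ref{flat} applies to $w=\pm\sigma\circ\beta$,
and $T_\sigma$ is a $\C^k$ diffeomorphism of $\Omega$. Since $V_g$ is either $\Omega$ or its one-point compactification,
$T_\sigma$ is a homeomorphism of $V_g$.

Choose a compact interval $I$, containing $\beta_0$ in its interior, on which $\delta<0<\gamma$. Choose a smooth function
$\chi:\R\to[0,1]$ equal to $0$ near $\beta_0$ and to $1$ outside $I$. For $0\leq\tau\leq1$, let $S_\tau$ be the map
$R_{\tau\chi(\beta)\sigma(\beta)}$, extended by the identity. The estimate (\ref{est}) holds for $S_\tau$ and $S_\tau^{-1}$
uniformly in $\tau$. Hence both families are continuous on $\Omega\times[0,1]$, and $S_\tau$ is an isotopy of $V_g$ starting
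at the identity.

The map $T_\sigma S_1^{-1}$ is the identity outside the annulus $\beta^{-1}(I)$. It rotates the ellipses of this annulus
through the angles
$$2\arctan(\sigma\sqrt{-\delta})-2\arctan(\chi\sigma\sqrt{-\delta}).$$
This function vanishes at the ends of $I$. It is continuous except for a jump of $\pm2\pi$ at $\beta_0$, where $\sigma$ has
a pole of odd order. So $T_\sigma S_1^{-1}$ is a Dehn twist.\qed

We apply the lemma to two kinds of open sets.\medskip

\noindent\textit{Twists about the curves $\ell_j$.} The functions $\beta=x-jy$ and $y$ identify $U_0\cup U_j$ with
$\R\times\mathbf P^1(\R)$. This is the case $\delta=-1$, $\gamma=1$, and we can take $F=\emptyset$ because $\beta$ is proper.
The curve $\ell_j$ is the fiber $\{\beta=0\}$. Take $\beta_0=1$, $P=\beta^N$, $Q=(\beta-1)^{2N+1}$, and denote $T_\sigma$ by
$h_{j,N}$. For every $k$ and all large $N$, the map $h_{j,N}$ is a birational $\C^k$ diffeomorphism of $V_g$ that represents
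a Dehn twist about $\ell_j$. It is regular at $o$, and in the chart $U_0$ we have
\begin{equation}\label{jet}
h_{j,N}(p)-p=O(|p|^N)\quad\mbox{as }p\to o.
\end{equation}

\noindent\textit{A twist with one singular point.} Let $W=U_{-2}\cup U_{-1}\cup U_1\cup U_2$. Put
$$\varphi(\xi)=-(\xi^2-1)(\xi^2-4),\qquad\xi=x/y,\qquad\eta=1/y,\qquad\zeta=y\,\varphi(\xi).$$
For $|j|\leq2$, write $\varphi(\xi)=(\xi-j)\varphi_j(\xi)$. In the chart $U_j$ we have $\xi=j+st$, $\eta=t$ and
$\zeta=s\varphi_j(\xi)$. Conversely, $t=\eta$ and $s=(\xi-j)/\eta=\zeta/\varphi_j(\xi)$. These formulas identify $W$
biregularly with the Danielewski surface $\eta\zeta=\varphi(\xi)$. Substituting
$$\eta=u+v,\qquad\zeta=u-v,\qquad\beta=v-\xi^2,$$
we can write its equation as $u^2-v^2=\varphi(\xi)$, or equivalently as
$$u^2-(2\beta+5)\xi^2=\beta^2-4.$$

Here we can take $F=\{o\}$. Indeed, suppose that a sequence in $W$ converges to a point outside $W$ while $\beta$ remains
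bounded. Then $|\xi|\to\infty$ and $u=O(|\xi|)$. Hence $\eta=u+\beta+\xi^2$ is asymptotic to $\xi^2$, and
$(x,y)=(\xi/\eta,1/\eta)$ tends to $o$.

Take $\beta_0=-5$, $P=1$ and $Q=(\beta+5)^m$. The inequality $(\beta+5)^{2m}>2\beta+5$ holds on $\R$. So, for large odd $m$,
Lemma \ref{twist} (with $k+1$ in place of $k$) gives a semialgebraic homeomorphism $T$ of $V_g$ that fixes $o$, is
biregular on $W$, and is a $\C^{k+1}$ diffeomorphism of $V_g\setminus\{o\}$. It represents a Dehn twist about the curve
$$c_0=\{\beta=-5\}.$$
We do not claim that $T$ is differentiable at $o$. It can nevertheless be used for conjugation.

\begin{lemma}\label{conj}
For every $r\in\mathbf Z$, every $j$ and all large $N$, the map $T^rh_{j,N}T^{-r}$ is a birational $\C^k$ diffeomorphism of
$V_g$.
\end{lemma}
\proof This map is a homeomorphism, is biregular between dense Zariski open sets, and is a $\C^k$ diffeomorphism of
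$V_g\setminus\{o\}$. To treat the point $o$, we use Section \ref{ext} with
$$\Omega=T^r(U_0),\qquad d(p)=|T^{-r}(p)|,\qquad\Psi(p,w)=T^r(T^{-r}(p)+w),$$
where $\Psi$ is considered on the set $|w|<d(p)$. These data do not depend on $N$. Near $o$, our map equals $\Psi(p,w(p))$
with $w=(h_{j,N}-\id)\circ T^{-r}$. By (\ref{jet}), the derivatives of $h_{j,N}-\id$ of order at most $k$ vanish at $o$ to
order at least $N-k$. The derivatives of $T^{-r}$ are moderate. Hence Lemma \ref{flat} applies for large $N$, and the map is
of class $\C^k$ near $o$, with the identity as its differential at $o$.\qed

\subsection{Mapping classes}

Let $\mathcal M$ be the group of isotopy classes of orientation preserving homeomorphisms of $V_g$, and let
$t_c\in\mathcal M$ denote the Dehn twist about a simple closed curve $c$. We need the following facts (see \cite{FM},
Chapters 1, 4 and 9).
\begin{itemize}
\item[(i)] Homotopic smooth diffeomorphisms of $V_g$ are smoothly isotopic.
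\item[(ii)] The twists about nonseparating curves are mutually conjugate and generate $\mathcal M$.
\item[(iii)] (Humphries) Let $c_1,\ldots,c_{2g}$ be a chain of curves, so that consecutive curves cross once and the others
are disjoint. Let $c$ be a boundary component of a regular neighborhood of $c_1\cup c_2\cup c_3$. Then
$t_c,t_{c_1},\ldots,t_{c_{2g}}$ generate $\mathcal M$.
\item[(iv)] Call a simple arc in $V_g/\iota$ \textit{admissible} if it joins two branch points and contains no other. The
half-twist about an admissible arc lifts to the Dehn twist about the preimage of the arc.
\end{itemize}

\begin{lemma}\label{gen}
The elements $t_{c_0}^r\,t_{\ell_j}\,t_{c_0}^{-r}$, for all $r\in\mathbf Z$ and all $j$, generate $\mathcal M$.
\end{lemma}
\proof We first locate $c_0$. In the coordinates $(\xi,u,v)$ on $W$, let
$$\Pi=\{v\leq0,\ u^2+5\xi^2\leq21\}.$$
The set $\{u^2\leq\varphi(\xi)\}$ in the $(\xi,u)$-plane consists of two disjoint closed disks, lying over
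$1\leq|\xi|\leq2$. On these disks, $u^2+5\xi^2\leq21-(\xi^2-5)^2<21$. So $\Pi$ is the graph of
$v=-(u^2-\varphi(\xi))^{1/2}$ over a solid ellipse with two holes. On its outer boundary $v=\xi^2-5$, so this boundary is
$c_0$.

The involution $\iota$ acts by $(\xi,u,v)\mapsto(\xi,-u,-v)$. Hence $\pi$ is injective on $\Pi$, except that it folds each of
the two inner boundary circles onto an arc. It follows that $\Delta=\pi(\Pi)$ is a closed disk bounded by $\pi(c_0)$. It
contains exactly four branch points, namely the images of the points $u=v=0$.

Now consider the plane $(V_g/\iota)\setminus\{\pi(\omega)\}$, marked with the remaining $2g+1$ branch points. The arcs
$\pi(\ell_j)$ form an embedded star joining $\pi(o)$ to all the other marked points. The half-twists about its edges generate
the braid group of the marked plane, because conjugating each of them by the adjacent one gives the standard generators. The
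braid group is transitive on isotopy classes of admissible arcs in this plane. By (iv), the subgroup of $\mathcal M$
generated by the $t_{\ell_j}$ therefore contains the twist about the preimage of every such arc.

Choose a simple path in the plane through all the marked points, consisting of $2g$ admissible arcs, the first three of which
lie in the interior of $\Delta$. The preimages of these arcs form a chain $c_1,\ldots,c_{2g}$. The set $\pi^{-1}(\Delta)$ is a
regular neighborhood of $c_1\cup c_2\cup c_3$, and $c_0$ is one of its boundary components. By (iii), the twists $t_{c_0}$ and
$t_{\ell_j}$ generate $\mathcal M$.

The subgroup generated by the elements in the statement contains every $t_{\ell_j}$ and is normalized by $t_{c_0}$. So it is
normal in $\mathcal M$. The curve $\ell_1$ is nonseparating, as it crosses $\ell_2$ exactly once. By (ii), the subgroup is
all of $\mathcal M$.\qed

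\noindent\textbf{Proof of Theorem \ref{surf}.} As noted at the beginning of this section, only the orientable surface of
genus $g\geq2$ has to be considered. Take $V=V_g$. Part (a) is Proposition \ref{model}.

Let $1\leq l\leq k$. The map $T^rh_{j,N}T^{-r}$ represents $t_{c_0}^{\varepsilon r}\,t_{\ell_j}^{\pm1}\,t_{c_0}^{-\varepsilon r}$,
where the sign $\varepsilon=\pm1$ depends only on $T$. By Lemmas \ref{conj} and \ref{gen}, every element of $\mathcal M$ is
therefore represented by a birational $\C^k$ diffeomorphism. Composing with $\rho$ gives the orientation reversing classes as
well. Hence every $f\in\Diff^l(V_g)$ is homotopic to a birational $\C^k$ diffeomorphism. Both maps are isotopic to smooth
diffeomorphisms, so by (i) they are isotopic to each other. Part (b) now follows from Theorem \ref{main}(b).\qed

\end{document}
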